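# Universal computation of KKT points of convex programs at the optimal anytime rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu (2017) finds an ε-optimal point of a smoothly constrained composite convex program with $O(1/\varepsilon)$ gradient and proximal evaluations. Zhang and Lan later reduced the gradient count to $O(\varepsilon^{-1/2})$. We give a method that returns a stronger output, a certified ε-KKT point, with $o(\varepsilon^{-1/2})$ gradient evaluations and $o(\varepsilon^{-1})$ proximal and matrix–vector operations. It needs no problem constants, no bounded domain and no global smoothness. Its iterates converge, linearly so under an error bound, and it adapts to Hölder gradients with the optimal exponent. The little-o rates follow from a dimension-free square-summability bound. For Lipschitz gradients we prove that this bound is sharp among span methods.

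## 1. The problem and previous results

Let $X,Y$ be real Hilbert spaces, for example Euclidean spaces. Consider
$$\min_x\ f_0(x):=g(x)+h(x)\quad\text{s.t.}\quad Ax=b,\qquad f_i(x)\le0\quad(i=1,\dots,m),\tag{P}$$
where $A:X\to Y$ is bounded and linear, $h$ is proper, closed and convex, and $g,f_1,\dots,f_m$ are convex and continuously differentiable. Put
$$c(x)=(Ax-b,f_1(x),\dots,f_m(x)),\qquad \Lambda=Y\times\mathbb R^m_+,\qquad Z=\operatorname{dom}h\times\Lambda .$$
Write $\lambda=(y,z)$, $w=(x,\lambda)$ and $\ell(x,\lambda)=g(x)+\langle\lambda,c(x)\rangle$. The KKT operator is $T=F+B$, where
$$F(w)=(\nabla_x\ell(x,\lambda),-c(x)),\qquad B(w)=\partial h(x)\times N_\Lambda(\lambda),$$
and $N_\Lambda$ is the normal cone. The set of KKT points is $W^*=T^{-1}(0)$.

A point $w$ is **ε-KKT**, with certificate $v$, if $v\in T(w)$ and $\|v\|\le\varepsilon$. As in [1], a point $x$ is **ε-optimal** if both $|f_0(x)-f_0^*|$ and $\|Ax-b\|+\sum_i[f_i(x)]_+$ are at most ε.

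**Standing assumption.** $W^*\neq\emptyset$, and for some $\nu\in(0,1]$ the gradients of $g,f_1,\dots,f_m$ are ν-Hölder on each bounded subset of $\operatorname{dom}h$.

Assumptions 1 and 2 of [1] imply this with $\nu=1$. Throughout,
$$\gamma=\frac{2}{1+3\nu},$$
so $\gamma=1/2$ for Lipschitz gradients.

We count two costs.

- An **oracle call** returns the values and gradients of $g,f_1,\dots,f_m$ at one point.
- A **basic operation** is one proximal map of $h$, one projection onto Λ, one elementary vector operation, or one product with $A$, a stored Jacobian, or their adjoints.

### Best previous results

This account is from memory. The novelty claims below are relative to the literature I know.

| Work | Output | Oracle calls | Other work | Setting |
|---|---|---|---|---|
| Xu [1]; see also [2] | ε-optimal | $O(\varepsilon^{-1})$ | $O(\varepsilon^{-1})$ | Lipschitz gradients |
| Zhang–Lan [3] | ε-optimal | $O(\varepsilon^{-1/2})$ | $O(\varepsilon^{-1})$ | Lipschitz gradients; known constants or bounded domain |
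| Deng–Lan–Lin; Zoll–Grimmer [4] | ε-optimal | $O(\varepsilon^{-\gamma})$ at best | auxiliary subproblems | Hölder gradients; side information or bounded domain |
| Lu–Mei [5] | ε-KKT | $O(\varepsilon^{-1}\log\varepsilon^{-1})$ | same | locally Lipschitz gradients |
| Fast monotone-inclusion methods [6] | ε-KKT | $O(\varepsilon^{-1})$ or $o(\varepsilon^{-1})$ | same | $F$ globally Lipschitz |
| **This paper** | **both** | $o(\varepsilon^{-\gamma})$ | $o(\varepsilon^{-1}+\varepsilon^{-\gamma})$ | **standing assumption only** |

Without functional constraints, Lan, Ouyang and Zhang [7] obtain small gradients in $O(\varepsilon^{-1/2})$ calls without knowing any constants. Little-o rates for the objective are also known in that case [8]. With known global constants, one would expect a regularized version of [3] to give ε-KKT points in $O(\varepsilon^{-1/2}\log\varepsilon^{-1})$ calls. Our result improves on that bound too.

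The exponents γ for oracle calls and 1 for products with $A$ cannot be lowered in dimension-free bounds for ε-optimality [9, 10].

## 2. New results

For $w=(x,\lambda)$ let
$$U(w,r)=\{(x',\lambda')\in Z:\ \|x'-x\|\le r,\ \|\lambda'-\lambda\|\le r\}.$$
Call $(H,M)$ **valid** on such a set $U$ if
$$\|\nabla_x\ell(x_1,\lambda)-\nabla_x\ell(x_2,\lambda)\|\le H\|x_1-x_2\|^\nu,\qquad\|c'(x_1)\|\le M$$
whenever $(x_1,\lambda),(x_2,\lambda)\in U$. Finite valid constants exist on every such set.

The algorithm receives a pair $v^0\in T(w^0)$ with $v^0\ne0$, and an arbitrary number $\rho>0$. To get such a pair, choose any $\tilde x\in X$ and $\lambda^0\in\Lambda$, and set $x^0=\operatorname{prox}_h(\tilde x)$ and $v^0=F(w^0)+(\tilde x-x^0,0)$.

For the analysis only, let $w^*=(x^*,\lambda^*)$ be the point of $W^*$ nearest to $w^0$, and put
$$R=\max\{\rho,\|w^0-w^*\|\},\qquad\varepsilon_j=2^{-j}\|v^0\|,\qquad\chi_j=j+\log(R/\rho).$$
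Let $(H,M)$ be valid on $U(w^0,60R)$. The algorithm is not given $\nu,H,M,R$ or a target accuracy. The symbol $C_\nu$ denotes constants depending only on ν.

**Theorem 1.** Algorithm 3 outputs pairs $(w^j,v^j)$, $j\ge1$, with $v^j\in T(w^j)$ and $\|v^j\|\le\varepsilon_j$. Let $N_j$ and $P_j$ be the total numbers of oracle calls and basic operations up to output $j$.

**(a) Complexity.** There are numbers $R_j\ge0$ with
$$\sum_{j\ge1}R_j^2\le1400R^2\tag{1}$$
such that, for every $j\ge1$,
$$N_j\le C_\nu\left[\Big(\frac{HR_j^\nu}{\varepsilon_j}\Big)^\gamma+\chi_j\log\Big(2+\frac{MR}{\varepsilon_j}\Big)\right],\qquad
P_j\le C_\nu\left[\frac{MR_j}{\varepsilon_j}+\Big(\frac{HR_j^\nu}{\varepsilon_j}\Big)^\gamma+\chi_j\right].$$

**(b) Convergence.** The sequence $w^j$ converges weakly to some $w^\infty\in W^*$. In finite dimension it converges in norm.

**(c) Objective and feasibility.**
$$|f_0(x^j)-f_0^*|\le(3R+\|\lambda^*\|)\varepsilon_j,\qquad\|Ax^j-b\|+\sum_i[f_i(x^j)]_+\le\sqrt{m+1}\,\varepsilon_j .$$

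**(d) Error bounds.** Suppose that $\operatorname{dist}(w^j,W^*)\le\kappa\|v^j\|^\theta$ for some $\kappa>0$, $\theta\in(0,1]$ and all large $j$. Then $\|w^j-w^\infty\|=O(\varepsilon_j^\theta)$, and:

- if $\theta=\nu=1$, then $N_j+P_j=O(j)$, so convergence is linear in the total work;
- otherwise, $N_j=O(\varepsilon_j^{-\gamma(1-\theta\nu)})$ and $P_j=O(\varepsilon_j^{-\gamma(1-\theta\nu)}+\varepsilon_j^{-(1-\theta)})$.

By (1), $R_j\le38R$, which gives uniform worst-case bounds. Also $R_j\to0$, which gives the following.

**Corollary.** On every instance, an ε-KKT and ε-optimal point is found with $o(\varepsilon^{-\gamma})$ oracle calls and $o(\varepsilon^{-1}+\varepsilon^{-\gamma})$ basic operations. Under the assumptions of [1], these counts are $o(\varepsilon^{-1/2})$ and $o(\varepsilon^{-1})$.

This is consistent with [9, 10], where the hard instance depends on ε. Inequality (1) says that one instance can be worst-case at only boundedly many dyadic accuracies.

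For $\nu=1$ this description is sharp. When $h=0$ and $m=0$, a **span method** starts at zero and forms only linear combinations of $b$ and earlier outputs of $\nabla g$, $A$ and $A^*$. Algorithm 3 started at zero is such a method.

**Theorem 2.** Let $H,M,R>0$, let $(\varepsilon_j)$ be any positive sequence, and let $R_j\ge0$ satisfy $\sum_jR_j^2\le R^2$. There are two instances of (P), each with a KKT point of norm at most $R$, on which every span method obeys the following bounds *for all $j$ simultaneously*.

1. In the first, $\nabla g$ is $H$-Lipschitz, and an $\varepsilon_j$-KKT point requires at least $\frac12\sqrt{HR_j/\varepsilon_j}-1$ oracle calls.
2. In the second, $\|A\|\le M$, and an $\varepsilon_j$-KKT point requires at least $MR_j/(2\varepsilon_j)-2$ products with $A$.

**Credit for ideas.** The method is an inexact proximal method of multipliers (Rockafellar [11]) with the extragradient correction of Solodov and Svaiter [12]. The inner solver combines accelerated constraint linearization and sliding [3, 13], Tseng's splitting [14], and Nesterov's universal line search [15]. Certificates come from recursive regularization [7, 16], applied here to the KKT operator.

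The main new device is an outer loop that always knows an upper bound on the distance to the next proximal point and keeps these bounds square-summable. The known bound permits a line search although the relevant multiplier is unknown. A convexity argument then confines all uses of smoothness to a bounded set.

## 3. Preliminaries

The operator $T$ is monotone, since it is the saddle subdifferential of a convex–concave function. For $t>0$ and $a=(a_x,a_\lambda)$, define on $Z$
$$Q(x,\lambda)=h(x)+\ell(x,\lambda)+\frac{\|x-a_x\|^2}{2t}-\frac{\|\lambda-a_\lambda\|^2}{2t}.$$
The function $\max_{\lambda\in\Lambda}Q(\cdot,\lambda)$ is $h$ plus a differentiable strongly convex function. Let $x^\circ$ be its minimizer and $\lambda^\circ=\Pi_\Lambda(a_\lambda+tc(x^\circ))$. The optimality conditions say that $p=(x^\circ,\lambda^\circ)$ satisfies $a\in p+tT(p)$.

By Minty's theorem, $T$ is therefore maximal monotone, and $p=J_ta$ with $J_t=(I+tT)^{-1}$. Strong convexity and concavity give, for $(x,\lambda)\in Z$,
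$$\Delta(x):=Q(x,\lambda^\circ)-Q(p)\ge\frac{\|x-x^\circ\|^2}{2t},\qquad Q(p)-Q(x^\circ,\lambda)\ge\frac{\|\lambda-\lambda^\circ\|^2}{2t}.\tag{2}$$

We use the following standard facts [17].

- Resolvents of maximal monotone operators are nonexpansive, and $J_t$ fixes the closed convex set $W^*$ pointwise.
- The graph of $T$ is sequentially closed under weak convergence of points and strong convergence of values.
- Suppose the distance from a sequence to each point of $W^*$ is nonincreasing (Fejér monotonicity), and all its weak cluster points lie in $W^*$. Then it converges weakly to a point of $W^*$.

Define the linearization error
$$E_\xi(x,\lambda)=\ell(x,\lambda)-\ell(\xi,\lambda)-\langle\nabla_x\ell(\xi,\lambda),x-\xi\rangle .$$
It is nonnegative for $\lambda\in\Lambda$. On a set where $(H,M)$ is valid,
$$E_\xi(x,\lambda)\le\frac{H\|x-\xi\|^{1+\nu}}{1+\nu},\qquad\|F(w)-F(w')\|\le\omega(\|w-w'\|),\quad\omega(d):=Hd^\nu+Md.\tag{3}$$
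The first bound follows by integration. The second follows from
$$F(w)-F(w')=\big(\nabla_x\ell(x,\lambda)-\nabla_x\ell(x',\lambda),\,0\big)+\big(c'(x')^*(\lambda-\lambda'),\,c(x')-c(x)\big).$$

Fix $\delta=1/640$ from now on.

## 4. Approaching a proximal point

Given $w\in Z$ and $D>0$ with $\|w-J_ta\|\le D$, the first routine reduces this distance bound to $\delta D$.

Let $Q_\xi=Q-E_\xi$, which is $Q$ with $g$ and $c$ linearized at ξ. Define the affine map
$$F_\xi(x',\lambda')=\big(\nabla g(\xi)+c'(\xi)^*\lambda',\ -c(\xi)-c'(\xi)(x'-\xi)\big).$$
It is $\|c'(\xi)\|$-Lipschitz. After one oracle call at ξ, evaluating it takes only basic operations.

**Algorithm 1: Contract$(a,t,w,D)$**, where $w=(x^{\rm in},y^{\rm in},z^{\rm in})$.

Set $S_*=3t/\delta^2$, $S=0$, $s=S_*$, $x=x^{\rm in}$ and $(\bar x,\bar\lambda)=u=w$. While $S<S_*$, perform the following *trial*.

1. Put $S^+=S+s$, $\alpha=s/S^+$ and $\xi=(1-\alpha)\bar x+\alpha x$. Call the oracle at ξ. Define
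$$\tilde B(x',\lambda')=B(x',\lambda')+\frac{(x',\lambda')-a}{t}+\Big(\frac{x'-x}{s},0\Big).$$

2. Starting from $\hat u=u$ and $\tau=s$, repeatedly compute
$$q=(I+\tau\tilde B)^{-1}(\hat u-\tau F_\xi(\hat u)),\qquad u'=q-\tau(F_\xi(q)-F_\xi(\hat u)).$$
If $\|u'-q\|>\|\hat u-q\|$, halve τ. Otherwise record $(\tau,q)$ and set $\hat u=u'$. Stop when the recorded values of τ sum to $s$.

3. Summing over the recorded pairs, set
$$u^+=\hat u,\qquad(x^+,\lambda^+)=\frac1s\sum\tau q,\qquad(\bar x^+,\bar\lambda^+)=(1-\alpha)(\bar x,\bar\lambda)+\alpha(x^+,\lambda^+).$$

4. Call the oracle at $\bar x^+$. Let $e_0\ge0$ and $e\in\mathbb R^m_+$ be the errors at $\bar x^+$ of the linearizations at ξ of $g$ and of $(f_1,\dots,f_m)$. Test whether
$$S^+\big(e_0+\langle z^{\rm in},e\rangle+D\|e\|\big)\le\tfrac12\|x^+-x\|^2+\frac{sD^2}{4S_*}.\tag{4}$$
If so, *accept*: replace $S,x,\bar x,\bar\lambda,u$ by their $+$ versions and double $s$. Otherwise *reject*: halve $s$.

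When $S\ge S_*$, return $(\bar x,\bar\lambda)$.

The resolvent in step 2 takes one proximal map of $h$ and one projection onto Λ.

**Lemma 1.** Let $p=J_ta$, $w\in Z$ and $\|w-p\|\le D$. Let $(H,M)$ be valid on $U(p,3D)$, and put $K=HtD^{\nu-1}$. Then Contract returns a point of $Z$ within $\delta D$ of $p$. It uses at most $C_\nu(1+K^\gamma)$ oracle calls and $C_\nu(1+K^\gamma+Mt)$ basic operations.

**Proof.** The ratio $s/S_*$ is always a power of two. If the loop continues after accepting $s$, then $s<S_*$, so $2s\le S_*$. Hence every trial has $s\le S_*$ and $S^+<2S_*$.

*Step 1: the inner loop.* Its test passes whenever $\tau\|c'(\xi)\|\le1$. The remaining part of $s$ is always an integer multiple of the current τ. So the loop stops after $O(1+s\|c'(\xi)\|)$ repetitions.

For a recorded step, $v=(\hat u-u')/\tau$ belongs to $(F_\xi+\tilde B)(q)$. By the test,
$$\begin{aligned}2\tau\langle v,q-p\rangle&=\|\hat u-p\|^2-\|u'-p\|^2+\|u'-q\|^2-\|\hat u-q\|^2\\&\le\|\hat u-p\|^2-\|u'-p\|^2 .\end{aligned}$$
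The operator $F_\xi+\tilde B$ is the saddle subdifferential on $Z$ of
$$\Psi(x',\lambda')=Q_\xi(x',\lambda')+\frac{\|x'-x\|^2}{2s}.$$
This function is $1/s$-strongly convex in $x'$ and concave in $\lambda'$. Writing $q=(q_x,q_\lambda)$, we get
$$\langle v,q-p\rangle\ge\Psi(q_x,\lambda^\circ)-\Psi(x^\circ,q_\lambda)+\frac{\|q_x-x^\circ\|^2}{2s}.$$
The right side is convex in $q$. Multiply by τ, sum over the recorded steps, and apply Jensen's inequality. Then use $Q_\xi\le Q$ and (2). With the convex function $\Delta_\xi:=Q_\xi(\cdot,\lambda^\circ)-Q(p)\le\Delta$, the result is
$$\begin{aligned}s\Big[\Delta_\xi(x^+)+\frac{\|\lambda^+-\lambda^\circ\|^2}{2t}\Big]&+\tfrac12\|x^+-x\|^2+\tfrac12\|x^+-x^\circ\|^2+\tfrac12\|u^+-p\|^2\\&\le\tfrac12\|x-x^\circ\|^2+\tfrac12\|u-p\|^2 .\end{aligned}\tag{5}$$

*Step 2: a potential.* Define
$$\Phi=S\Big[\Delta(\bar x)+\frac{\|\bar\lambda-\lambda^\circ\|^2}{2t}\Big]+\tfrac12\|x-x^\circ\|^2+\tfrac12\|u-p\|^2 .$$
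By (5) and convexity, every trial, accepted or not, satisfies
$$S^+\Big[\Delta_\xi(\bar x^+)+\frac{\|\bar\lambda^+-\lambda^\circ\|^2}{2t}\Big]+\tfrac12\|x^+-x\|^2+\tfrac12\|x^+-x^\circ\|^2+\tfrac12\|u^+-p\|^2\le\Phi.\tag{6}$$
Write $\lambda^\circ=(y^\circ,z^\circ)$. Since $\|z^\circ-z^{\rm in}\|\le D$,
$$\Delta(\bar x^+)-\Delta_\xi(\bar x^+)=e_0+\langle z^\circ,e\rangle\le e_0+\langle z^{\rm in},e\rangle+D\|e\| .$$
By (4) and (6), an accepted trial therefore increases Φ by at most $sD^2/(4S_*)$. Initially $\Phi\le D^2$, so throughout
$$\Phi\le\tfrac32D^2.\tag{7}$$

It follows that the current $x$ is always within $2D$ of $x^\circ$. The same holds for $\bar x$ and ξ, which are convex combinations of current and past values of $x$. All these points lie in $\operatorname{dom}h$. In particular $\|c'(\xi)\|\le M$ in every trial.

At termination, (2) and (7) give $\|(\bar x,\bar\lambda)-p\|^2\le3tD^2/S_*=\delta^2D^2$.

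*Step 3: small weights are accepted.* Put
$$n=\max\{1,(2S_*HD^{\nu-1})^\gamma\},\qquad s_0=2S_*/n^2 .$$
We claim that a trial with $s^2\le s_0S^+$ is accepted.

Write $\hat s=s/(2S_*)$, $\hat S=S^+/(2S_*)\le1$ and $\eta=D\sqrt{\hat s}$. The hypothesis says $\hat s\le\hat S^{1/2}/n$. Since $1/(2\gamma)\ge\nu$,
$$HS^+\alpha^{1+\nu}\eta^{\nu-1}=2S_*HD^{\nu-1}\,\hat s^{1/\gamma}\hat S^{-\nu}\le\hat S^{1/(2\gamma)-\nu}\le1 .$$
The weighted AM–GM inequality gives $d^{1+\nu}/(1+\nu)\le\eta^{\nu-1}(d^2+\eta^2)/2$ for $d\ge0$.

Let $\pi(x')=(1-\alpha)\bar x+\alpha x'$, so that $\pi(x')-\xi=\alpha(x'-x)$. The last two inequalities and (3) give
$$S^+E_\xi(\pi(x'),\lambda)\le\tfrac12\|x'-x\|^2+\frac{sD^2}{4S_*}\qquad\text{for all }(x',\lambda)\in U(p,3D).\tag{8}$$

To apply (8) at $x^+$, we must show that $\|x^+-x^\circ\|\le3D$. Consider the convex function
$$\psi(x')=S^+\Delta_\xi(\pi(x'))+\tfrac12\|x'-x\|^2+\tfrac12\|x'-x^\circ\|^2 .$$
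By (6), $\psi(x^+)\le\Phi$. By convexity and $\Delta(x^\circ)=0$, also $\psi(x^\circ)\le S\Delta(\bar x)+\frac12\|x-x^\circ\|^2\le\Phi$. Hence $\psi\le\frac32D^2$ on the segment $[x^\circ,x^+]$.

If this segment contained a point $x'$ at distance $3D$ from $x^\circ$, then (8) with $\lambda=\lambda^\circ$, together with $\Delta\ge0$, would give
$$\psi(x')\ge\tfrac92D^2-\tfrac14D^2>\tfrac32D^2 .$$
This is a contradiction, so $\|x^+-x^\circ\|<3D$.

Now apply (8) with $x'=x^+$ and $\lambda=(y^{\rm in},z^{\rm in}+De/\|e\|)$, reading $e/\|e\|$ as $0$ if $e=0$. This multiplier lies in Λ and within $2D$ of $\lambda^\circ$. The resulting inequality is exactly (4), which proves the claim. In particular every $s\le s_0$ is accepted, so each run of rejections is finite.

*Step 4: counting.* Every accepted weight satisfies $s^2\ge s_0S^+/4$. We check this by induction in three cases.

- In the very first trial, $s=S^+=S_*\ge s_0/2$.
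- If the previous trial rejected $2s$, the claim gives $4s^2>s_0(S+2s)\ge s_0S^+$.
- If the previous trial accepted $s/2$, then $s^2\ge s_0S$ by induction, and $S^+\le3S$.

So each acceptance increases $\sqrt S$ by at least $s/(2\sqrt{S^+})\ge\sqrt{s_0}/4$. Since $S<2S_*$, there are at most $4n$ acceptances.

The last accepted weight is at least $s_0/4=S_*/(2n^2)$. Comparing doublings with halvings, there are at most $4n+2\log_2n$ rejections. Hence there are $O(n)$ trials, each with two oracle calls, and $n\le C_\nu(1+K^\gamma)$.

In a run of trials ending with an acceptance, the weights sum to at most twice the first one. That first weight is $S_*$ or twice the previously accepted weight. So all trial weights sum to at most $6S_*$. By Step 1, the number of basic operations is $O(n+MS_*)$. ∎

## 5. From distance to a certificate

A point near $J_ta$ need not have a small residual. The next routine produces a certificate without multiplying the cost by a logarithm.

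**Algorithm 2: Certify$(a,t,w,D)$.**

Set $(a_0,t_0,w_0,D_0)=(a,t,w,D)$. For $k=1,2,\dots$ compute
$$w_k=\operatorname{Contract}(a_{k-1},t_{k-1},w_{k-1},D_{k-1}),$$
$$a_k=\frac{a_{k-1}+w_k}{2},\qquad t_k=2^{-k}t,\qquad D_k=\frac{2^{1-k}\delta D}{k^2},$$
$$q_k=(I+t_kB)^{-1}(a_k-t_kF(w_k)),\qquad v_k=\frac{a_k-q_k}{t_k}+F(q_k)-F(w_k).$$
Return $(q_k,v_k)$ as soon as $\|q_k+tv_k-a\|\le D/64$.

By construction, $v_k\in T(q_k)$.

**Lemma 2.** Under the hypotheses of Lemma 1, Certify terminates. It uses at most $C_\nu(K^\gamma+\log(2+Mt))$ oracle calls and $C_\nu(1+K^\gamma+Mt)$ basic operations.

**Proof.** Put $p_k=J_{t_k}a_k$ and $u_k=(a_k-p_k)/t_k\in T(p_k)$. We show by induction that, for $k\ge1$,
$$\|w_k-p_k\|\le D_k,\qquad\|p_k-p_{k-1}\|\le D_k/2,\qquad t\|u_k-u_{k-1}\|\le\delta D/k^2.\tag{9}$$
These bounds imply $\|p_k-p_0\|\le\delta D$, and hence $U(p_k,3D_k)\subset U(p_0,3D)$. So they also ensure that Lemma 1 applies to the next call of Contract.

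Let $\zeta=w_k-p_{k-1}$ and $d=p_k-p_{k-1}$. Lemma 1 gives $\|\zeta\|\le\delta D_{k-1}\le D_k$. Here we used $D_1=\delta D_0$, and $D_k\ge D_{k-1}/8$ for $k\ge2$.

The definitions give $t_{k-1}(u_k-u_{k-1})=\zeta-2d$. Monotonicity of $T$ gives $\langle\zeta-2d,d\rangle\ge0$, and therefore
$$\|\zeta-2d\|^2+4\|d\|^2\le\|\zeta\|^2\le D_k^2 .$$
This proves the last two bounds in (9). The first holds because $w_k-p_k=\zeta-d$ is the midpoint of ζ and $\zeta-2d$.

Since $p_0+tu_0=a$, summing (9) yields
$$\|p_k+tu_k-a\|\le3\delta D.\tag{10}$$

Put $K_k=Ht_kD_k^{\nu-1}$. Then $K_0=K$, and for $k\ge1$,
$$K_k=K\,2^{-k\nu}\big(k^2/(2\delta)\big)^{1-\nu}\le C_\nu K\,2^{-k\nu/2}.\tag{11}$$

Suppose $k\ge1$ and $K_k+Mt_k\le1$, that is, $t_k\omega(D_k)\le D_k$. We have $p_k=(I+t_kB)^{-1}(a_k-t_kF(p_k))$, so nonexpansiveness and (3) give $\|q_k-p_k\|\le D_k$. Thus $q_k\in U(p_0,3D)$ and $\|q_k-w_k\|\le2D_k$. Applying (3) again,
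$$t\|v_k-u_k\|\le t\big(D_k/t_k+\omega(2D_k)\big)\le3tD_k/t_k\le6\delta D .$$
With (10) and $D_k\le\delta D$, this gives $\|q_k+tv_k-a\|\le10\delta D=D/64$, so the routine stops.

By (11), it therefore stops within $C_\nu\log(2+K+Mt)$ stages. Sum the costs from Lemma 1, using $\sum_kK_k^\gamma\le C_\nu K^\gamma$, $\sum_kt_k\le2t$ and $\log(1+K)\le C_\nu K^\gamma$. This gives both bounds. ∎

## 6. The method and the proof of Theorem 1

**Algorithm 3.** Set $a=\hat w=w^0$, $r=2\|v^0\|$ and $t=\rho/r$. Repeat:

1. Put $D=tr$ and compute $(w,v)=\operatorname{Certify}(a,t,\hat w,D)$.
2. If $\|v\|>r/16$, replace $a$ by $a-tv$.
3. If $\|v\|>r/4$, replace $t$ by $4t$ (a *failure*). Otherwise output $(w,v)$, set $\hat w=w$ and halve $r$ (a *success*).

*Epoch $j$* consists of the iterations after success $j-1$, up to and including success $j$. In epoch $j$ we have $r=4\varepsilon_j$, so its output satisfies $\|v^j\|\le\varepsilon_j$.

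### Invariants

We claim that at the start of every iteration there is $\hat v\in T(\hat w)$ such that
$$\|\hat v\|\le r/2,\qquad\|a-\hat w\|\le D/2,\qquad\|a-w^*\|\le R,\qquad D\le18R.\tag{12}$$
This holds initially. Assume it holds at some iteration, and let $p=J_ta$. Since $\hat w=J_t(\hat w+t\hat v)$,
$$\|\hat w-p\|\le\|\hat w+t\hat v-a\|\le D .$$
Also $\|p-w^*\|\le R$, so $U(p,3D)\subset U(w^0,60R)$. Thus Lemma 2 applies, and the error $e=w+tv-a$ satisfies $\|e\|\le D/64$.

For every $\tilde w\in W^*$, monotonicity gives
$$\langle v,a-\tilde w\rangle\ge\langle v,a-w\rangle\ge\|v\|\,(t\|v\|-D/64).\tag{13}$$
If $a$ moves, then $t\|v\|>D/16$, so the right side is at least $\frac34t\|v\|^2$. The new centre $a^+=a-tv$ then satisfies
$$\|a^+-\tilde w\|^2\le\|a-\tilde w\|^2-\tfrac12t^2\|v\|^2.\tag{14}$$
Hence the centres are Fejér monotone, and the third invariant persists. We check the others in the two cases.

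*Failure.* Here $t\|v\|>D/4$, so (13) gives
$$\tfrac{15}{64}D\le\operatorname{dist}(a,W^*).\tag{15}$$
Thus $D^+=4D\le\frac{256}{15}R\le18R$. Since $w=J_t(a+e)$, we have $\|w-p\|\le\|e\|$. Since $a^+=w-e$,
$$\|a^+-\hat w\|\le2\|e\|+D\le D^+/2 .$$
The quantities $\hat w,\hat v,r$ are unchanged.

*Success.* Here $D^+=D/2$, and $\hat v^+=v$ satisfies $\|v\|\le r^+/2$. If $a$ moved, then $\|a^+-w\|=\|e\|$. If not, $\|a^+-w\|\le D/16+\|e\|$. In both cases
$$\|a^+-w\|\le\tfrac5{64}D=\tfrac{10}{64}D^+.\tag{16}$$

This proves (12). Each failure quadruples $D$, so every epoch is finite.

### Proof of (a)

Let $d_j$ be the value of $D$ at success $j$, and put $d_0=2\rho$. By (14), each failure decreases $\|a-w^*\|^2$ by at least $D^2/32$. Hence
$$\sum_{\text{failures}}D^2\le32R^2 .$$
If epoch $j$ has no failure, then $d_j=d_{j-1}/2$. Otherwise $d_j$ is four times the value of $D$ at its last failure. So for every $n$,
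$$\sum_{j=1}^nd_j^2\le\rho^2+\frac14\sum_{j=1}^nd_j^2+512R^2,$$
and therefore
$$\sum_{j\ge1}d_j^2\le684R^2.\tag{17}$$

The parameter $t$ never decreases. At success $j$ it equals $d_j/(4\varepsilon_j)\le5R/\varepsilon_j$, and its ratio to its initial value is $2^{j-1}d_j/\rho\le9\cdot2^jR/\rho$. So the first $j$ epochs contain $O(\chi_j)$ iterations.

An iteration in epoch $i$ has $K=HD^\nu/(4\varepsilon_i)$ and $Mt=MD/(4\varepsilon_i)$. Within that epoch, $D$ increases geometrically to $d_i$. Summing the bounds of Lemma 2 gives
$$\begin{aligned}N_j&\le C_\nu\Big[\sum_{i=1}^j\Big(\frac{Hd_i^\nu}{\varepsilon_i}\Big)^\gamma+\chi_j\log\Big(2+\frac{MR}{\varepsilon_j}\Big)\Big],\\
P_j&\le C_\nu\Big[\sum_{i=1}^j\Big(\frac{Hd_i^\nu}{\varepsilon_i}\Big)^\gamma+\sum_{i=1}^j\frac{Md_i}{\varepsilon_i}+\chi_j\Big].\end{aligned}\tag{18}$$

Define $R_j=\max_{1\le i\le j}2^{-(j-i)/2}d_i$. Then $R_j^2\le\sum_{i=1}^j2^{-(j-i)}d_i^2$, so (17) gives (1). Moreover, for $\mu\in\{\nu,1\}$ and $i\le j$,
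$$d_i^\mu/\varepsilon_i\le2^{-(j-i)/2}R_j^\mu/\varepsilon_j .$$
The sums in (18) are thus dominated by geometric series, which proves (a).

### Proof of (b)

Let $a^j$ be the centre after epoch $j$. By (16) and (17),
$$\|a^j-w^j\|\le5d_j/64\to0 .$$
Since $v^j\to0$ and $v^j\in T(w^j)$, every weak cluster point of $(a^j)$ lies in $W^*$. By Fejér monotonicity, $a^j$ converges weakly to some $w^\infty\in W^*$. Hence so does $w^j$.

### Proof of (c)

By (12) and (16), $\|w^j-w^*\|\le3R$. Drop the index $j$ and write $v=(v_x,v_\lambda)$. Then $n:=c(x)+v_\lambda$ lies in $N_\Lambda(\lambda)$. This means $n\in\{0\}\times\mathbb R^m_-$ and $\langle n,\lambda\rangle=0$.

It follows that $\|Ax-b\|^2+\sum_i[f_i(x)]_+^2\le\|v_\lambda\|^2$. The feasibility bound follows by Cauchy–Schwarz.

Convexity of the Lagrangian in $x$ gives
$$f_0^*\ge f_0(x^*)+\langle\lambda,c(x^*)\rangle\ge f_0(x)-\langle\lambda,v_\lambda\rangle+\langle v_x,x^*-x\rangle .$$
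Hence
$$f_0(x)-f_0^*\le\langle v,w-w^*\rangle+\langle v_\lambda,\lambda^*\rangle\le(3R+\|\lambda^*\|)\|v\| .$$
In the other direction, $f_0(x)-f_0^*\ge-\langle\lambda^*,c(x)\rangle\ge-\|\lambda^*\|\|v\|$, because $\langle\lambda^*,n\rangle\le0$.

### Proof of (d)

Take $j$ large. Let $\beta=\operatorname{dist}(a^{j-1},W^*)$, and let $D=d_{j-1}/2$ be the first value of $D$ in epoch $j$. By (16) and the error bound,
$$\beta\le\tfrac{10}{64}D+\kappa\varepsilon_{j-1}^\theta .$$
If the first iteration of the epoch succeeds, then $d_j=d_{j-1}/2$.

If it fails, (15) gives $\frac{15}{64}D\le\beta$, so $\beta\le3\kappa\varepsilon_{j-1}^\theta$. Applying (15) at the last failure of the epoch and using Fejér monotonicity gives $d_j\le\frac{256}{15}\beta$.

In both cases,
$$d_j\le\max\{d_{j-1}/2,\ 52\kappa\varepsilon_{j-1}^\theta\}.$$
Since $\theta\le1$, induction gives $d_j=O(\varepsilon_j^\theta)$.

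For $\tilde w\in W^*$, Fejér monotonicity and weak lower semicontinuity of the norm give $\|w^\infty-\tilde w\|\le\|a^j-\tilde w\|$. Therefore
$$\|a^j-w^\infty\|\le2\operatorname{dist}(a^j,W^*)=O(\varepsilon_j^\theta).$$
By (16), the same bound holds for $w^j$.

If $\theta\nu<1$, insert $d_i=O(\varepsilon_i^\theta)$ into (18) to get the stated costs. If $\theta=\nu=1$, then $t=d_j/(4\varepsilon_j)$ stays bounded. There are then finitely many failures, and by Lemma 2 each iteration has bounded cost. Hence $N_j+P_j=O(j)$. ∎

### Two cases covered by (d)

**The setting of Xu's local linear theorem.** That theorem is finite-dimensional. It uses $C^2$ data, $h=0$ near $x^*$, strict complementarity, linearly independent constraint gradients, and a positive definite Hessian of the augmented Lagrangian at a KKT point $w^*$.

Let $\mathcal I$ be the active set, and take $(w,v)$ in the graph of $T$ near $(w^*,0)$. Strict complementarity forces $z_i=0$ for $i\notin\mathcal I$ and $z_i>0$ for $i\in\mathcal I$. So the components of $v$ indexed by $(x,y,z_{\mathcal I})$ are a $C^1$ function of $(x,y,z_{\mathcal I})$. Its Jacobian at the solution is
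$$\begin{pmatrix}\nabla_x^2\ell&C^\top\\-C&0\end{pmatrix},$$
where $C$ stacks $A$ and the active gradients. This matrix is nonsingular, because $C$ has full row rank and $\nabla^2_x\ell$ is positive definite on $\ker C$.

The inverse function theorem gives $\|w-w^*\|\le\kappa\|v\|$ locally. The convex set $W^*$ is therefore $\{w^*\}$, and by (b), part (d) applies with $\theta=1$. Part (d) itself requires neither uniqueness, strict complementarity nor second derivatives.

**Semialgebraic problems.** In finite dimension with semialgebraic data, intersect the graph of $T$ with a closed ball containing all $(w^j,v^j)$. On this compact semialgebraic set, $\|v\|=0$ implies $\operatorname{dist}(w,W^*)=0$. The Łojasiewicz inequality then gives the hypothesis of (d) for some $\theta>0$. This covers the basis pursuit denoising and QCQP examples of [1] whenever they have a KKT point.

## 7. Proof of Theorem 2

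We take a direct sum of chain quadratics of the kind used by Nemirovski and Nesterov. Define $G_n:\mathbb R^n\to\mathbb R^n$ by
$$G_nx=(x_1,\ x_2-x_1,\ \dots,\ x_n-x_{n-1}).$$
Then $\|G_n\|\le2$. Its inverse is the lower triangular matrix of ones, so $\|G_n^{-1}\|\le n$.

Let $x^\star=(d/\sqrt n)(1,\dots,1)$, which has norm $d$. The vector $G_nx^\star$ is supported on the first coordinate. If $x_n=0$, the entries of $G_n(x-x^\star)$ sum to $-d/\sqrt n$. By Cauchy–Schwarz and the bound on $G_n^{-1}$,
$$\|G_n(x-x^\star)\|\ge d/n,\qquad\|G_n^\top G_n(x-x^\star)\|\ge d/n^2.\tag{19}$$

Given integers $n_j$, let $X$ be the Hilbert direct sum of the spaces $\mathbb R^{n_j}$. Omit the indices with $n_j\le0$, for which the claimed bounds will be trivial. Let $G=\bigoplus_jG_{n_j}$, and let block $j$ of $x^\star$ be as above with $d=R_j$. Then $\|G\|\le2$ and $\|x^\star\|\le R$. In both instances $h=0$ and $m=0$.

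*First instance.* Take $n_j=\lceil\frac12\sqrt{HR_j/\varepsilon_j}\rceil-1$ and $g(x)=\frac H8\|G(x-x^\star)\|^2$, with no constraints. By induction, after $k$ oracle calls every available vector is supported on the first $k$ coordinates of each block. If $k<n_j$, then (19) gives
$$\|\nabla g(x)\|\ge\frac{HR_j}{4n_j^2}>\varepsilon_j .$$
So at least $n_j$ calls are needed.

*Second instance.* Take $n_j=\lceil MR_j/(2\varepsilon_j)\rceil-1$, $g=0$, $A=\frac M2G$ and $b=Ax^\star$. Then $(x^\star,0)$ is a KKT point. Multiplication by $A^*$ preserves support in an initial segment of each block. So after $k$ products with $A$, every available vector is supported on the first $k+1$ coordinates of each block. If $k+1<n_j$, every $v\in T(x,y)$ satisfies
$$\|v\|\ge\|Ax-b\|\ge\frac{MR_j}{2n_j}>\varepsilon_j .$$
So at least $n_j-1$ products are needed. ∎

## 8. Scope

Theorem 1 strengthens the rate, iterate convergence and linear convergence guarantees that [1] proves for its main method. It does so with a different, multi-loop algorithm, and it does not address the randomized block method of [1] or the nonsmooth case $\nu=0$.

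The little-o rates hold instance by instance, and their uniform, dimension-free form is (1). For $\nu=1$, Theorem 2 matches that form among span methods, up to constant factors and the additive logarithmic terms. The numerical constants are large and unoptimized, and I make no claim about practical speed.

## References

1. Y. Xu, *First-order methods for constrained convex programming based on linearized augmented Lagrangian function*, arXiv, 2017.
2. E. Y. Hamedani and N. S. Aybat, SIAM J. Optim., 2021; D. Boob, Q. Deng and G. Lan, Math. Program., 2023.
3. Z. Zhang and G. Lan, *Solving convex smooth function constrained optimization is almost as easy as unconstrained optimization*, arXiv, 2022.
4. Q. Deng, G. Lan and Z. Lin, *Uniformly optimal and parameter-free first-order methods for convex and function-constrained optimization*, arXiv, 2024; A. Zoll and B. Grimmer, *A universally optimal primal-dual method for minimizing heterogeneous compositions*, arXiv, 2025.
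5. Z. Lu and S. Mei, *Accelerated first-order methods for convex optimization with locally Lipschitz continuous gradient*, SIAM J. Optim., 2023.
6. T. Yoon and E. Ryu, ICML, 2021; M. Sedlmayer, D.-K. Nguyen and R. I. Boţ, ICML, 2023; Y. Cai, A. Oikonomou and W. Zheng, ICML, 2024.
7. G. Lan, Y. Ouyang and Z. Zhang, *Optimal and parameter-free gradient minimization methods for convex and nonconvex optimization*, arXiv, 2023.
8. H. Attouch and J. Peypouquet, *The rate of convergence of Nesterov's accelerated forward-backward method is actually faster than $1/k^2$*, SIAM J. Optim., 2016.
9. A. Nemirovski and D. Yudin, *Problem Complexity and Method Efficiency in Optimization*, 1983; C. Guzmán and A. Nemirovski, J. Complexity, 2015.
10. Y. Ouyang and Y. Xu, *Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems*, Math. Program., 2021.
11. R. T. Rockafellar, *Augmented Lagrangians and applications of the proximal point algorithm in convex programming*, Math. Oper. Res., 1976.
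12. M. Solodov and B. Svaiter, *A hybrid approximate extragradient-proximal point algorithm using the enlargement of a maximal monotone operator*, Set-Valued Anal., 1999.
13. G. Lan, *Gradient sliding for composite optimization*, Math. Program., 2016.
14. P. Tseng, *A modified forward-backward splitting method for maximal monotone mappings*, SIAM J. Control Optim., 2000.
15. Yu. Nesterov, *Universal gradient methods for convex optimization problems*, Math. Program., 2015.
16. Z. Allen-Zhu, *How to make the gradients small stochastically*, NeurIPS, 2018.
17. H. Bauschke and P. Combettes, *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, 2nd ed., 2017.
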